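\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{S}}
\newcommand{\com}{\mathrel{<\!\!>}}
\newcommand{\sq}{\sqsubset}
\newcommand{\df}{\triangleq}
\newcommand{\sym}[1]{{#1}^{\mathsf{sym}}}
\newcommand{\Sim}{\mathit{sim}}
\newcommand{\ser}{\mathit{ser}}
\newcommand{\inl}{\mathit{inl}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\EOD}{\hfill{\scriptsize$\blacksquare$}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Representing Generalized Comtraces with Order Structures:\\
A Proof by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Generalized comtraces} are congruence classes of step sequences that can
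express both ``not later than'' and ``non-simultaneously''. Janicki and L\^e
showed that every step sequence induces a generalized stratified order
structure whose stratified extensions are exactly the members of its
generalized comtrace. We give a short, self-contained proof of this theorem.
First we check that each defining equation respects the induced structure.
Then we reach any given extension by splitting the steps into indivisible
blocks, bubble sorting the blocks, and merging them. Finally we write down two
explicit extensions which show that the structure records all the invariants
of the generalized comtrace. No canonical form, cancellation law or
Szpilrajn-type theorem is assumed.
\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

A Mazurkiewicz trace is a class of words that differ only in the order of
independent letters \cite{Maz77,DR95}. Every trace consists of the
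linearizations of one labeled partial order, and this order can be read off
from any word of the trace. Janicki and Koutny \cite{JK95} carried this
correspondence over to step sequences. There the traces become
\emph{comtraces}, and the partial orders become \emph{stratified order
structures}, which have a second relation meaning ``not later than''.

Comtraces cannot describe two events that may occur in either order but never
together. For this purpose Guo and Janicki \cite{GJ02,J08} defined
\emph{generalized stratified order structures} (\emph{gso-structures}), and
Janicki and L\^e \cite{JL11} defined \emph{generalized comtraces}
(\emph{g-comtraces}). From a single step sequence $s$, Janicki and L\^e build
a gso-structure $G^{\{s\}}$. Their main theorem
\cite[Theorem~16]{JL11}\footnote{We follow the numbering of the arXiv version
of \cite{JL11}.} states that
\begin{equation}
\ext\bigl(G^{\{s\}}\bigr)=\{\lhd_u\mid u\in[s]\},
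\label{eq:main}
\end{equation}
i.e., the stratified extensions of $G^{\{s\}}$ are the orders of the step
sequences congruent to $s$.

Their proof, which builds on the thesis \cite{Le08}, has three stages. The
first identifies the relations of $G^{\{s\}}$ with the positional invariants
of $[s]$, by a simultaneous induction on minimal factors (Lemma~6 and
Appendix~A). The second recovers the lexicographically least member of $[s]$
from $G^{\{s\}}$, by nested inductions that use cancellation and projection
laws (Lemma~7). The third shows by case analysis that every extension of
$G^{\{s\}}$ induces $G^{\{s\}}$ again (Lemma~8 and Appendix~B).

We know of no other proof of \eqref{eq:main}, but neighbouring models have been
studied since. For comtraces, L\^e \cite{Le11} collapsed the cycles of the
``not later than'' relation, and Mikulski \cite{Mik13} developed the algebra of
the resulting \emph{indivisible steps}. The closest later work is the theory of
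\emph{step traces} of Janicki, Kleijn, Koutny and Mikulski
\cite{JKKM16,JKKM19}. It contains an analogue of \eqref{eq:main}, which draws
on their axioms, closure operator and Szpilrajn-type theorem for mutex order
structures \cite{JKKM15}. That analogue concerns a coarser congruence (see
Example~\ref{ex:mixed}) and a different construction of the order structure.

\subsection{A motivating example}

The relations $\Sim$, $\ser$ and $\inl$ below say which events may share a
step, which steps may be split, and which steps may be swapped. They are
defined formally in Section~\ref{sec:prelim}.

\begin{example}
\label{ex:sort}
Take four events $a,b,c,d$ with
\begin{align*}
\ser&=\sym{\{(a,c),(b,c)\}}\cup\{(c,d)\}, &
\inl&=\sym{\{(a,d),(b,d)\}},\\
\Sim&=\sym{\bigl(\ser\cup\{(a,b)\}\bigr)},
\end{align*}
where $\sym{R}=R\cup R^{-1}$, and let $s=\{a,b,c\}\{d\}$. The structure
$G^{\{s\}}$ requires that $a$ and $b$ occur together, that $d$ does not occur
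with them, and that $c$ is not later than $d$. The step sequence
$\{c,d\}\{a,b\}$ meets these requirements. To reach it from $s$, we split $s$
as far as possible, sort the pieces by their target positions, and merge the
pieces that have the same target:
\[
\{a,b,c\}\{d\}\equiv\{a,b\}\{c\}\{d\}\equiv\{c\}\{a,b\}\{d\}
\equiv\{c\}\{d\}\{a,b\}\equiv\{c,d\}\{a,b\}.
\]
We will show that this procedure never gets stuck. \EOD
\end{example}

\begin{example}
\label{ex:mixed}
Now move $(b,d)$ and $(d,b)$ from $\inl$ to $\ser$ (and to $\Sim$). Each of
$\{a\}$ and $\{b\}$ still commutes with $\{d\}$, but no g-comtrace equation
applies to $\{a,b\}\{d\}$. So $G^{\{s\}}$ must now force $a$ to precede $d$.
The step trace equations, in contrast, allow these two steps to be
exchanged. \EOD
\end{example}

\subsection{Summary of contributions}

We prove \eqref{eq:main} for every g-comtrace alphabet, with $G^{\{s\}}$
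exactly as defined in \cite{JL11}. The proof consists of one check for each
kind of equation (Lemma~\ref{lem:moves}) and one bubble sort
(Lemma~\ref{lem:sort}). A third lemma then gives the companion results
\cite[Theorems~13--15 and~17]{JL11}: the structure $G^{\{s\}}$ consists of the
invariants of $[s]$, it is a gso-structure, and both it and any one of its
extensions determine $[s]$.

The saving comes from reversing the order of the argument. We prove
\eqref{eq:main} first, using only the relations that generate $G^{\{s\}}$, so
we never compare the structures induced by two different step sequences. Once
\eqref{eq:main} is known, a member of $[s]$ with a prescribed property can be
given by a formula, and need not be found by rewriting.

Several ingredients are known. Sorting by adjacent transpositions is the
classical argument for traces \cite{DR95}. Our blocks are the non-serializable
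steps of \cite[Appendix~A]{JL11}, the cycle classes of \cite{Le11} and the
indivisible steps of \cite{Mik13}. The idea of treating them as the letters of
a trace appears in \cite{Mik13} and in the work on step traces \cite{JKKM16}.
Postponing an upward closed set, as in Lemma~\ref{lem:sep}(1), is a standard
way to prove the finite case of Szpilrajn's theorem \cite{Szp30}. We use no
result of these papers in our proofs.

\subsection{Organization}

Section~\ref{sec:prelim} collects the basic definitions.
Section~\ref{sec:schedules} recalls $G^{\{s\}}$ and describes its extensions by
integer-valued functions. The main theorem is proved in
Section~\ref{sec:main}, and its companions in Section~\ref{sec:invariants}.
Section~\ref{sec:conclusion} has some final comments.

\section{Orders, Step Sequences and Generalized Comtraces}
\label{sec:prelim}

The notions in this section are those used in \cite{JL11}. All sets of events
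and all step sequences are finite.

\subsection{Stratified orders and gso-structures}

For a relation $R$ on a set $X$, let $R^*$ be its reflexive transitive closure
and let $\sym{R}\df R\cup R^{-1}$. Composition is written $\circ$, and the
identity relation is $\mathit{id}_X$.

A strict partial order $\lhd$ is \emph{stratified} if incomparability is an
equivalence relation. The equivalence classes are then totally ordered. So the
stratified orders on a finite set $X$ are exactly the orders $\lhd_p$ given by
functions $p:X\to\mathbb{Z}$, where
\[
\alpha\lhd_p\beta\iff p(\alpha)<p(\beta).
\]
We write $\alpha\lhd^\frown\beta$ if $\alpha\ne\beta$ and not
$\beta\lhd\alpha$. An order is always taken together with its underlying set.

\begin{definition}[gso-structure \cite{GJ02,J08}]
\label{def:gso}
Let $\com$ and $\sq$ be irreflexive relations on $X$, with $\com$ symmetric,
and put ${\prec}\df{\com}\cap{\sq}$. Then $(X,\com,\sq)$ is a
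\emph{gso-structure} if
\begin{align*}
\alpha\sq\beta\sq\gamma\;\wedge\;\alpha\ne\gamma&\implies\alpha\sq\gamma,\\
\alpha\sq\beta\prec\gamma\;\vee\;\alpha\prec\beta\sq\gamma
&\implies\alpha\prec\gamma
\end{align*}
for all $\alpha,\beta,\gamma\in X$. \EOD
\end{definition}

\begin{definition}[stratified extension \cite{GJ02,J08}]
Let $G=(X,\com,\sq)$ be any set with two relations. Then $\ext(G)$ is the set
of stratified orders $\lhd$ on $X$ with ${\com}\subseteq\sym{\lhd}$ and
${\sq}\subseteq{\lhd^\frown}$. \EOD
\end{definition}

\subsection{Generalized comtraces}

\begin{definition}[g-comtrace \cite{JL11}]
A \emph{g-comtrace alphabet} $(E,\Sim,\ser,\inl)$ consists of a finite set $E$
and three relations on it, such that $\Sim$ and $\inl$ are irreflexive,
symmetric and disjoint, and $\ser\subseteq\Sim$. A \emph{step} is a non-empty
clique of $\Sim$, and $\E$ is the set of steps. A \emph{move} replaces a factor
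of a step sequence in one of the following ways, where $B,C\in\E$:
\[
\begin{array}{lll}
\text{\emph{split}:} & (B\cup C)\longrightarrow BC
   & \text{if } B\times C\subseteq\ser,\\
\text{\emph{merge}:} & BC\longrightarrow (B\cup C)
   & \text{if } B\times C\subseteq\ser,\\
\text{\emph{swap}:}  & BC\longrightarrow CB
   & \text{if } B\times C\subseteq\inl.
\end{array}
\]
For $s,u\in\E^*$ we write $s\equiv u$ if some sequence of moves turns $s$ into
$u$. The class $[s]$ of $s$ under this congruence is a
\emph{g-comtrace}. \EOD
\end{definition}

Note that $B\times C\subseteq\ser$ already makes $B\cup C$ a step. We fix a
g-comtrace alphabet for the rest of the paper.

In a step sequence $u$, we name the $i$-th occurrence of an event $e$ by
$e^{(i)}$, and call $e$ its \emph{label}. Let $\Sigma_u$ be the set of all
occurrences in $u$, and let $\pos_u(\alpha)\in\{1,2,\dots\}$ be the index of
the step that contains $\alpha$. The order ${\lhd_u}\df{\lhd_{\pos_u}}$ on
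$\Sigma_u$ determines $u$.

The steps $B$ and $C$ of a move are disjoint, because $\ser$ and $\inl$ are
irreflexive. Hence a move never renames an occurrence, and
$\Sigma_u=\Sigma_s$ for all $u\in[s]$. We may therefore treat steps as sets of
occurrences, and apply $\Sim$, $\ser$ and $\inl$ to occurrences through their
labels. Two occurrences in a common step are never related by $\inl$.

\section{Order Structures and Schedules of a Step Sequence}
\label{sec:schedules}

From now on we fix $s\in\E^*$, and write $\Sigma\df\Sigma_s$ and
$\pos\df\pos_s$. We regard $\ser$ and $\inl$ as relations on $\Sigma$.

\begin{definition}[structure induced by a step sequence \cite{JL11}]
\label{def:G}
For $\alpha,\beta\in\Sigma$, let
\[
\alpha\sq_s\beta\iff\alpha\ne\beta\;\wedge\;\pos(\alpha)\le\pos(\beta)
\;\wedge\;(\beta,\alpha)\notin\ser\cup\inl.
\]
Write $\alpha\sim\beta$ if $\alpha\sq_s^*\beta\sq_s^*\alpha$, and call the
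classes of $\sim$ \emph{blocks}. Let $\alpha\prec_s\beta$ mean that
$\pos(\alpha)<\pos(\beta)$ and one of the following holds:
\begin{itemize}
\item[C1:] $(\alpha,\beta)\notin\ser\cup\inl$;
\item[C2:] $(\alpha,\beta)\in\inl$, and $(\gamma,\delta)\notin\inl$ for some
  $\gamma\sim\alpha$ and $\delta\sim\beta$;
\item[C3:] $(\alpha,\beta)\in\ser$, and $(\gamma,\delta)\notin\ser$ for some
  $\gamma,\delta$ with $\pos(\gamma)<\pos(\delta)$,
  $\alpha\sq_s^*\gamma\sq_s^*\beta$ and $\alpha\sq_s^*\delta\sq_s^*\beta$.
\end{itemize}
Put
\[
N\df{\prec_s}\cup\inl,\qquad W\df{\prec_s}\cup{\sq_s},\qquad
K\df W^*\circ(N\cap W^*)\circ W^*.
\]
Then $G^{\{s\}}\df(\Sigma,\com,\sq)$, where ${\com}\df N\cup\sym{K}$ and
${\sq}\df W^*\setminus\mathit{id}_\Sigma$. \EOD
\end{definition}

The last line is the commutative closure $(\Sigma,N,W)^{\bowtie}$ of
\cite[Section~10]{JL11}, written out with the help of
$((N\cap W^*)\cup W)^*=W^*$. Since ${\prec_s}\subseteq N\cap W^*\subseteq K$,
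the relation $\com$ is symmetric. Since $\ser\cap\inl=\emptyset$, the labels of
a pair decide which one of C1--C3 can apply to it.

We read $N$ as ``non-simultaneously'' and $W$ as ``weakly before''. The next
proposition shows that only these two relations matter for extensions.

\begin{definition}[schedule]
A function $p:\Sigma\to\mathbb{Z}$ is a \emph{schedule} if
\[
\alpha\,N\,\beta\implies p(\alpha)\ne p(\beta)
\qquad\text{and}\qquad
\alpha\,W\,\beta\implies p(\alpha)\le p(\beta)
\]
for all $\alpha,\beta\in\Sigma$. \EOD
\end{definition}

Directly from the definitions, $\pos$ is a schedule. Moreover, every schedule
is non-decreasing along $W^*$, constant on each block, and strictly increasing
along $N\cap W^*$, in particular along $\prec_s$. We will use these facts
freely.

\begin{proposition}
\label{prop:schedule}
$\ext(G^{\{s\}})=\{\lhd_p\mid p\text{ is a schedule}\}$.
\end{proposition}

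\begin{proof}
If ${\lhd_p}\in\ext(G^{\{s\}})$, then $p$ is a schedule, because
$N\subseteq{\com}$ and $W\subseteq{\sq}$. Conversely, a schedule $p$ is
non-decreasing along $W^*$, so ${\sq}\subseteq{\lhd_p^\frown}$. It separates
the pairs in $N$ and is strictly increasing along $K$, so
${\com}\subseteq\sym{(\lhd_p)}$. \qed
\end{proof}

\section{Generalized Comtraces vs.\ Stratified Extensions}
\label{sec:main}

In this section we prove the two inclusions of \eqref{eq:main}. We begin by
showing that no move leads out of the set of schedules.

\begin{lemma}
\label{lem:moves}
If $u\in[s]$, then $\pos_u$ is a schedule.
\end{lemma}

\begin{proof}
This is true for $u=s$. Assume that $p=\pos_u$ is a schedule, and apply to $u$
one move with steps $B$ and $C$. The relative position of two occurrences
changes only if one of them, $\alpha$, is in $B$ and the other, $\beta$, is in
$C$. We check that the new relative position is allowed.

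\emph{Split.} Now $\alpha$ precedes $\beta$, so we need
$(\beta,\alpha)\notin W$. Here $\beta\sq_s\alpha$ fails because
$(\alpha,\beta)\in\ser$, and $\beta\prec_s\alpha$ fails because
$p(\alpha)=p(\beta)$.

\emph{Swap.} Now $\beta$ precedes $\alpha$, so we need
$(\alpha,\beta)\notin W$. Here $\alpha\sq_s\beta$ fails because
$(\beta,\alpha)\in\inl$. The relation $\alpha\prec_s\beta$ could hold only by
C2. But $p$ is constant on blocks, so $\gamma\sim\alpha$ and $\delta\sim\beta$
imply $(\gamma,\delta)\in B\times C\subseteq\inl$.

\emph{Merge.} Now $\alpha$ and $\beta$ share a step, so we need
$(\alpha,\beta),(\beta,\alpha)\notin N$. Neither pair is in $\inl$, and
$\beta\prec_s\alpha$ fails because $p(\alpha)<p(\beta)$. The relation
$\alpha\prec_s\beta$ could hold only by C3, with some witnesses
$\gamma,\delta$. Their $p$-values lie between $p(\alpha)$ and $p(\beta)$, so
both belong to the step $B\cup C$, and $(\gamma,\delta)\notin\inl$. Then
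$\gamma\prec_s\delta$ by C1, so $p(\gamma)<p(\delta)$. This gives
$(\gamma,\delta)\in B\times C\subseteq\ser$, contrary to C3. \qed
\end{proof}

For the converse, we follow the procedure of Example~\ref{ex:sort}.

\begin{lemma}
\label{lem:sort}
If $p$ is a schedule, then ${\lhd_p}={\lhd_u}$ for some $u\in[s]$.
\end{lemma}

\begin{proof}
\emph{Splitting.} The blocks are the strongly connected components of $\sq_s$,
and each lies within a step of $s$. List the blocks of each step in topological
order, so that no pair of $\sq_s$ leads from a later block to an earlier one.
Concatenate these lists, in the order of the steps, into $P_1\ldots P_m$.

Suppose that $i<j$ and that $P_i,P_j$ lie in the same step. For
$\alpha\in P_i$ and $\beta\in P_j$, the failure of $\beta\sq_s\alpha$ gives
$(\alpha,\beta)\in\ser\cup\inl$, and $\inl$ is impossible within a step. Thus
$P_i\times P_j\subseteq\ser$. Splitting off one block at a time, we obtain
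$s\equiv P_1\ldots P_m$.

\emph{Comparing two blocks.} Write $p(P)$ for the value of $p$ on a block $P$.
We claim that for all $i<j$,
\begin{align}
p(P_i)=p(P_j)&\implies P_i\times P_j\subseteq\ser,\label{eq:tie}\\
p(P_i)>p(P_j)&\implies P_iP_j\equiv P_jP_i.\label{eq:inversion}
\end{align}
Let $p(P_i)\ge p(P_j)$. We first show that $P_i\times P_j$ is contained in
$\ser$ or in $\inl$. If the two blocks lie in one step of $s$, we have just
seen this. Otherwise $P_i$ lies in an earlier step than $P_j$, and yet no pair
of $P_i\times P_j$ is in $\prec_s$, because $p$ is a schedule. As C1 fails,
every such pair is in $\ser\cup\inl$. As C2 fails, if one of them is in $\inl$,
then all are.

If $p(P_i)=p(P_j)$, the case of $\inl$ is excluded because $\inl\subseteq N$.
This proves \eqref{eq:tie}. Now let $p(P_i)>p(P_j)$. If
$P_i\times P_j\subseteq\inl$, a swap gives \eqref{eq:inversion}. If
$P_i\times P_j\subseteq\ser$, take $\alpha\in P_i$ and $\beta\in P_j$. We have
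$\pos(\alpha)\le\pos(\beta)$, but $\alpha\sq_s\beta$ fails because
$p(\alpha)>p(\beta)$. So $(\beta,\alpha)\in\ser\cup\inl$, and since this pair
is in $\Sim$, it is in $\ser$. Hence
$P_iP_j\equiv(P_i\cup P_j)\equiv P_jP_i$, which proves \eqref{eq:inversion}.

\emph{Sorting and merging.} Starting from $P_1\ldots P_m$, replace a factor
$PQ$ with $p(P)>p(Q)$ by $QP$, for as long as there is one. No two blocks are
exchanged twice. So the process stops, and any two blocks about to be exchanged
are still in their original order. By \eqref{eq:inversion}, we stay in $[s]$.
At the end the blocks are sorted by $p$, and those with a common value are
consecutive and in their original order. By \eqref{eq:tie}, we can merge each
such group from left to right into one step. The result is a step sequence
$u\in[s]$ with ${\lhd_u}={\lhd_p}$. \qed
\end{proof}

We can now conclude the main theorem of \cite{JL11}.

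\begin{theorem}
\label{theo:main}
For every $s\in\E^*$, we have $\ext(G^{\{s\}})=\{\lhd_u\mid u\in[s]\}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:schedule}, the inclusion $\supseteq$ is
Lemma~\ref{lem:moves} and the inclusion $\subseteq$ is
Lemma~\ref{lem:sort}. \qed
\end{proof}

\section{Positional Invariants of Generalized Comtraces}
\label{sec:invariants}

It remains to show that $G^{\{s\}}$ is a gso-structure and depends only on
$[s]$. Both facts follow once we know that every constraint absent from
$G^{\{s\}}$ is violated by some schedule. To put $\alpha$ after $\beta$, we
postpone everything reachable from $\alpha$. To put $\alpha$ and $\beta$
together, we collapse everything between them.

\begin{lemma}
\label{lem:sep}
Let $G^{\{s\}}=(\Sigma,\com,\sq)$, and let $\alpha,\beta\in\Sigma$ be distinct.
\begin{enumerate}
\item If $(\alpha,\beta)\notin{\sq}$, then $p(\alpha)>p(\beta)$ for some
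  schedule $p$.
\item If $(\alpha,\beta)\notin{\com}$, then $p(\alpha)=p(\beta)$ for some
  schedule $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the number of steps of $s$, so that $\pos$ has values in
$\{1,\dots,k\}$.

1. The set $U=\{x\mid\alpha\,W^*x\}$ contains $\alpha$ but not $\beta$, and no
pair of $W$ leads out of it. So the function equal to $\pos+k$ on $U$ and to
$\pos$ elsewhere is the required schedule.

2. If $\pos(\alpha)=\pos(\beta)$, take $p=\pos$. Otherwise, since $\com$ is
symmetric, we may assume $\pos(\alpha)<\pos(\beta)$. As
$(\alpha,\beta)\notin N$, clause C1 shows that $(\alpha,\beta)\in\ser$. Let
\[
U=\{x\mid\alpha\,W^*x\;\vee\;\beta\,W^*x\},\qquad
I=\{x\in U\mid x\,W^*\alpha\;\vee\;x\,W^*\beta\},
\]
and define
\[
p(x)=\begin{cases}
\pos(x)&\text{if }x\in\Sigma\setminus U,\\
k+1&\text{if }x\in I,\\
\pos(x)+k+1&\text{if }x\in U\setminus I.
\end{cases}
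\]
Since $\alpha,\beta\in I$, we have $p(\alpha)=p(\beta)$. The three parts
receive disjoint, increasing ranges of values, and no pair of $W$ leads from a
later part to an earlier one. So $p$ is a schedule, provided that $I$ contains
no pair of $N={\prec_s}\cup\inl$.

On $I$, the values of $\pos$ lie between $\pos(\alpha)$ and $\pos(\beta)$.
Thus, if $\gamma,\delta\in I$ and $\pos(\gamma)<\pos(\delta)$, then neither
$\beta\,W^*\gamma$ nor $\delta\,W^*\alpha$ is possible, and therefore
\begin{equation}
\alpha\,W^*\gamma\qquad\text{and}\qquad\delta\,W^*\beta.
\label{eq:between}
\end{equation}
Hence $I$ contains no pair $\gamma\prec_s\delta$, since that would give
$(\alpha,\beta)\in K\subseteq{\com}$. A $W$-path with both ends in $I$ stays in
$I$, so it follows that $W^*$ and $\sq_s^*$ agree on $I$.

Suppose finally that $I$ contains a pair $(\gamma,\delta)\in\inl$. By symmetry
we may assume $\pos(\gamma)<\pos(\delta)$. There are two cases.
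\begin{itemize}
\item If $\alpha\,W^*\beta$, then $\alpha\sq_s^*x\sq_s^*\beta$ for all
  $x\in I$. So $\alpha\prec_s\beta$ by C3, with witnesses $\gamma,\delta$.
\item Otherwise \eqref{eq:between} excludes $\gamma\,W^*\beta$ and
  $\alpha\,W^*\delta$, so $\gamma\,W^*\alpha$ and $\beta\,W^*\delta$. Together
  with \eqref{eq:between}, this gives $\alpha\sim\gamma$ and $\beta\sim\delta$.
  So $\gamma\prec_s\delta$ by C2, with witnesses $\alpha,\beta$.
\end{itemize}
In both cases $I$ contains a pair of $\prec_s$, a contradiction. \qed
\end{proof}

\begin{theorem}
\label{theo:invariants}
For every $s\in\E^*$, the structure $G^{\{s\}}$ is a gso-structure, and it is
equal to
\[
G_{[s]}\df\Bigl(\Sigma_s,\;\bigcap_{u\in[s]}\sym{(\lhd_u)},\;
\bigcap_{u\in[s]}\lhd_u^\frown\Bigr).
\]
\end{theorem}

\begin{proof}
For all $\alpha,\beta\in\Sigma$, we have
\begin{align*}
\alpha\com\beta&\iff\forall u\in[s].\ \pos_u(\alpha)\ne\pos_u(\beta),\\
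\alpha\sq\beta&\iff\alpha\ne\beta\;\wedge\;
  \forall u\in[s].\ \pos_u(\alpha)\le\pos_u(\beta).
\end{align*}
Indeed, Theorem~\ref{theo:main} gives ($\Rightarrow$), and
Lemmas~\ref{lem:sep} and~\ref{lem:sort} give ($\Leftarrow$). Thus
$G^{\{s\}}=G_{[s]}$. It also follows that $(\alpha,\beta)\in{\com}\cap{\sq}$
iff $\pos_u(\alpha)<\pos_u(\beta)$ for all $u\in[s]$. As $[s]$ is non-empty,
the conditions of Definition~\ref{def:gso} now follow from the corresponding
properties of $\ne$, $\le$ and $<$ on the integers. \qed
\end{proof}

\begin{theorem}
\label{theo:faithful}
For all $s,t\in\E^*$,
\[
s\equiv t\iff G^{\{s\}}=G^{\{t\}}
\iff\ext(G^{\{s\}})\cap\ext(G^{\{t\}})\ne\emptyset.
\]
\end{theorem}

\begin{proof}
If $s\equiv t$, then $G^{\{s\}}=G^{\{t\}}$ by Theorem~\ref{theo:invariants}.
If the two structures are equal, then $\lhd_s$ extends both. By
Theorem~\ref{theo:main}, a common extension has the form ${\lhd_u}={\lhd_v}$
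with $u\in[s]$ and $v\in[t]$. Then $u=v$, so $s\equiv t$. \qed
\end{proof}

\begin{remark}
Lemma~\ref{lem:sep} cannot be replaced by a general fact about gso-structures.
The reconstruction theorem quoted as \cite[Theorem~4]{JL11} does not hold in
the generality stated there. For instance, ${\com}=\{(a,c),(c,a)\}$ and
${\sq}=\{(a,b),(b,a)\}$ define a gso-structure on $\{a,b,c\}$. Both of its
extensions separate $b$ from $c$, although $(b,c)\notin{\com}$. Implied
constraints of this kind are accounted for by the structures of
\cite{JKKM15}. In $G^{\{s\}}$ they are supplied by C2 and C3, as the last two
cases in the proof of Lemma~\ref{lem:sep} show. \EOD
\end{remark}

\section{Conclusion and Future Work}
\label{sec:conclusion}

The representation of g-comtraces by gso-structures rests on two facts: a move
turns a schedule into a schedule, and every schedule can be reached by a stable
sort of the blocks. The argument also bounds the work involved. If $s$ has $m$
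blocks, then Lemma~\ref{lem:sort} uses at most $m$ splits, at most
$\binom{m}{2}$ exchanges of one or two moves each, and at most $m$ merges.
Every member of $[s]$ is therefore within $m^2+m$ moves of $s$.

Both the sorting and the shifts in Lemma~\ref{lem:sep} use the finiteness of
$s$. It would be interesting to see what replaces them for infinite step
sequences.

\end{document}
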